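\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[shortlabels]{enumitem}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Prob}{\mathbb{P}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cD}{\mathcal{D}}

\title{The bimodality phase diagram of the elephant random walk}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Pemmasani proved that the superdiffusive elephant random walk with memory
$a$ has a bimodal limit law exactly when its initial bias lies in an
interval $(b_a,1-b_a)$, which is nonempty above a threshold
$a_*\approx0.6688$. We prove that $b_a'<0$ on the whole of $(a_*,1)$.
Every initial bias in $(0,1)$ therefore has a single memory threshold.
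We show that $b_a/(1-a)^2$ converges, as $a\uparrow1$, to a positive
constant given by the Landau density. For a fair start, the walk of each
even length $N$ also has a single threshold, and these thresholds increase
to $a_*$ at the exact rate $N^{1-2a_*}$. Finally, the biases giving two
modes form an interval in every superdiffusive Drezner--Farnum model.
The main tool is an exact formula for the derivative of the limit density
in the memory.
\end{abstract}

\section{Introduction}\label{sec:intro}

\begin{quote}\small\itshape
How do you eat an elephant? One bite at a time.\hfill\textup{(Anonymous)}
\end{quote}

Suppose that the limit law of an elephant random walk has two peaks, and
that we strengthen the memory while keeping the law of the first step.
Can the peaks merge again? Pemmasani~\cite{pem} described what happens at
a fixed memory: the initial biases with two peaks form an interval, as
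Gu\'erin, Laulin, Raschel, and Simon had
conjectured~\cite[Remark~2.1(b)]{glrs}. That paper leaves open whether
these intervals grow with the memory, how fast they fill $(0,1)$, whether
the finite walk has a single threshold, and what happens in the asymmetric
Drezner--Farnum model~\cite[Section~5]{pem}. We answer the first three
questions and extend the interval theorem to that model.

Let $X_1,X_2,\dots$ take the values $\pm1$, with $\Prob(X_1=1)=q$. Write
$A_N$ for the number of positive steps among the first $N$, and put
$S_N=2A_N-N$ and $P_N(k)=\Prob(A_N=k)$. Given the first $t$ steps, the
next one is positive with probability $r_t(A_t)$, where
\begin{equation}\label{eq:rule}
 r_t(k)=(1-a)p+ak/t,\qquad 0<a<1,\quad 0<p<1 .
\end{equation}
This is the Drezner--Farnum rule~\cite{df} with memory $a$. The elephant
random walk~\cite{st} is the case $p=1/2$, which we assume unless we say
otherwise. Each of its later steps is, with probability $a$, a copy of a
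uniformly chosen earlier step, and otherwise a fair sign. We write
$\alpha=1/a$ and $\delta=1-a$ throughout.

For $a>1/2$ the ratio $2(A_N-pN)/N^a$ converges almost
surely~\cite{heyde,bb,bercu}. For the elephant walk with $q=1$ we call the
limit $\cL_a$ and its density $h_a$. The limit density for a general bias is
\[
 g_{a,q}(x)=qh_a(x)+(1-q)h_a(-x),\qquad\text{and we put } g_a=g_{a,1/2}.
\]

\subsection{The phase diagram and its thresholds}\label{sec:results}

By~\cite[Theorems~1.1, 1.2, and~3.5]{pem}, the density $g_{a,q}$ has two
local maxima if $b_a<q<1-b_a$, and one otherwise. The function $b_a$ is
continuous and positive. It equals $1/2$ on $(1/2,a_*]$, is smaller and
continuously differentiable on $(a_*,1)$, and tends to zero at one. It was
known to decrease only on an unspecified interval just above $a_*$.

\begin{theorem}[the phase diagram]\label{thm:main}
We have $b_a'<0$ for every $a\in(a_*,1)$. Thus $a\mapsto b_a$ is a
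$C^1$ diffeomorphism from $(a_*,1)$ onto $(0,1/2)$. For every $q\in(0,1)$
there is $a_*(q)\in[a_*,1)$ such that $g_{a,q}$ has one local maximum for
$1/2<a\le a_*(q)$ and two for $a_*(q)<a<1$. The threshold $a_*(q)$ is a
continuous, strictly increasing function of $|q-1/2|$.
\end{theorem}

Near one, the known bound is
$\limsup b_a/(1-a)^2\le82$~\cite[Proposition~3.7]{pem}, with no lower
bound of this order. Let $\ell$ be the Landau density~\cite{landau},
defined by
\[
 \int_{\mathbb R}e^{-r\lambda}\ell(\lambda)\,d\lambda=r^r\quad(r>0),
 \qquad\text{and put}\qquad
 \beta_*=\max_{\lambda\in\mathbb R}\frac{-\ell'(\lambda)}{\ell(\lambda)}
 \in(0,\infty).
\]

\begin{theorem}[the sharp rate]\label{thm:rate}
As $a\uparrow1$,
\[
 b_a\sim\frac{(1-a)^2}{4\beta_*}.
\]
Equivalently, $1-a_*(q)\sim2\sqrt{\beta_*q}$ as $q\downarrow0$.
\end{theorem}

The constant $1/(4\beta_*)$ is about $0.72$. For the finite walk put
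$D_N(k)=P_N(k+1)-2P_N(k)+P_N(k-1)$. As in~\cite{pem}, write
$C_*=\partial_ag_a''(0)|_{a=a_*}$ and $B_*=-g_{a_*}^{(4)}(0)$.

\begin{theorem}[the finite-length threshold]\label{thm:finite}
Let $q=1/2$ and let $N\ge2$ be even. As a function of $a$, the central
difference $D_N(N/2)$ has exactly one zero $a_N$ in $(0,1)$. The law of
$S_N$ is unimodal if and only if $a\le a_N$. The numbers $a_N$ increase
strictly to $a_*$, and
\[
 a_*-a_N\sim\frac{B_*}{2(2a_*-1)C_*}\,N^{1-2a_*}.
\]
\end{theorem}

The last theorem removes the symmetry assumption from the interval
theorem of~\cite{pem}.

\begin{theorem}[the Drezner--Farnum model]\label{thm:df}
Let $1/2<a<1$ and $0<p<1$. For every $q\in[0,1]$ the limit of
$2(A_N-pN)/N^a$ has an analytic density with one or two local maxima. The
biases $q$ that give two form an open, possibly empty, subinterval of
$(0,1)$.
\end{theorem}

\subsection{From one fair step to the whole boundary}\label{sec:plan}

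\emph{The memory equation.} Lowering the memory turns some copied steps
into fair ones. If step $n+1$ is made fair, then it and its descendants
form an independent fair elephant walk. They take a share $v$ of all
steps, where $v$ has density $n(1-v)^{n-1}$. The limit $\cL$ is thus
replaced by $(1-v)^a\cL+v^a\cL'$, where $\cL'$ has density $g_a$. Summing
over $n$ gives the measure $v^{-2}dv$. This suggests a formula for
$\partial_ag_{a,q}$, which we then prove from the moments.

\emph{The sign.} On the bias boundary, $g_{a,q}$ is nondecreasing on the
negative half-line and has one stationary point there. We must show that
each replacement gives a nonnegative slope at that point. The difficulty
is that the added noise $\cL'$ is itself bimodal. However, $U^a\cL'$ is
unimodal when $U$ is uniform on $(0,1)$, and this is enough for every
$n\ge2$. The term $n=1$ is explicit and strictly positive.

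\emph{The finite walk.} A Mellin transform of the characteristic function
of $S_N$ is a beta integral times a polynomial. The zeros of this
polynomial are real and move monotonically with $a$. The first zero passes
through $3$ exactly at $a_N$. It is never below $1/a$, and this gives the
unimodality of $U^a\cL'$.

\emph{The rate.} For $a$ near one, $h_a$ has a Landau-shaped peak of width
$\delta$. At the mirror position it has a step of height $\delta/4$,
shaped like the Landau distribution function. The boundary $b_a$ is
determined by the ratio of the two slopes.

\emph{Where the steps are proved.} The zeros are in
Proposition~\ref{prop:zeros}, and the finite sign bound behind
Theorem~\ref{thm:df} is Proposition~\ref{prop:two-biases}. The memory
equation is Proposition~\ref{prop:memory}, proved in
Appendix~\ref{app:memory}. Lemmas~\ref{lem:noise} and~\ref{lem:cone} give
its sign. The two slopes are in Lemma~\ref{lem:window}, proved in
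Appendix~\ref{app:window}.

\subsection{Prior work}\label{sec:prior}

The closest work is~\cite{pem}. The facts about the limit that we take from
it are listed at the start of Section~\ref{sec:limit}. The augmented rows
in Section~\ref{sec:two-biases} also come from that paper, and they rest on
classical variation diminution~\cite{karlin}. The moments of $\cL_a$ are due
to Gu\'erin, Laulin, and Raschel~\cite{glr}. The closed form of their
generating function and the unimodality of $h_a$ are from~\cite{glrs}.
Trinas and Valle~\cite{tv} obtained the recurrence for higher differences,
a local limit theorem, and a two-step recurrence for central differences
related to~\eqref{eq:I-rec}. Mohandas et al.~\cite{mohandas} estimated the
fair threshold numerically from finite lengths.

The idea behind the memory equation is Russo's differentiation
formula~\cite{russo}, applied to K\"ursten's random recursive
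tree~\cite{kursten}. The measure $v^{-2}dv$ is familiar from the cutting
construction of the Bolthausen--Sznitman coalescent~\cite{gm}.
Fluctuations of Landau type appear for the giant cluster of such a tree
in~\cite{bertoin}. Difference operators that preserve real, well separated
zeros are studied in~\cite{bks}.

\section{The finite walk}\label{sec:finite}

We begin with a bound that supplies the regularity for our passages to the
limit. Then we treat the fair elephant walk, and then the general
rule~\eqref{eq:rule}. Put $\nabla P(k)=P(k)-P(k-1)$, with $P_n$ extended by
zero. The forward equation is the case $j=0$ of
\begin{equation}\label{eq:diff}
 \nabla^jP_{n+1}(k)=(1-r_n(k))\nabla^jP_n(k)+r_n(k-1-j)\nabla^jP_n(k-1).
\end{equation}
The other cases follow by induction on $j$, because $r_n$ is affine. We
write $\hat f(t)=\int e^{itx}f(x)\,dx$.

\begin{lemma}[a Fourier bound]\label{lem:fourier}
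Let $0<a,p<1$ and $q\in[0,1]$. Put $\phi_n(\theta)=\E e^{2i\theta(A_n-pn)}$
and $n_j=\lceil j/(\delta\min\{p,1-p\})\rceil$. For all $j,n\ge1$,
\begin{equation}\label{eq:fourier}
 |\sin\theta|^j\,|\phi_n(\theta)|\le(n_j/n)^{ja}.
\end{equation}
If $a>1/2$, the limit law has a density $f$ that extends to an entire
function, and $|\hat f(t)|\le(n_j^a/|t|)^j$. If moreover
$2(k_n-pn)/n^a\to x$, then $n^{2a}\{P_n(k_n+1)-P_n(k_n)\}\to4f'(x)$.
\end{lemma}

\begin{proof}
The sequence $\nabla^jP_n$ is supported on $0\le k\le n+j$.
In~\eqref{eq:diff}, its entry at $k$ is used with the two coefficients
$1-r_n(k)$ and $r_n(k-j)$. For $n\ge n_j$ they are nonnegative, and their
sum is $1-ja/n\le(n/(n+1))^{ja}$. Since $\|\nabla^jP_n\|_1\le2^j$ always,
we get $\|\nabla^jP_n\|_1\le2^j(n_j/n)^{ja}$ for all $n$. Taking Fourier
series gives~\eqref{eq:fourier}.

Put $\theta=t/n^a$ and let $n\to\infty$ to get the bound on $\hat f$.
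Choosing $j$ to be the integer part of a small multiple of $|t|^{1/a}$
gives $|\hat f(t)|\le Ce^{-c|t|^{1/a}}$. So $f$ exists and is entire. The
last claim follows from Fourier inversion on $|\theta|\le\pi/2$, with
dominated convergence provided by~\eqref{eq:fourier}.
\end{proof}

\subsection{Zeros of a Mellin transform}\label{sec:zeros}

Let $p=q=1/2$ and $0<a<1$, so that $\phi_n(\theta)=\E\cos(\theta S_n)$. For
even $n$ and $s>0$ put
\[
 I_n(s)=\int_0^{\pi/2}\sin^{s-1}\theta\;\phi_n(\theta)\,d\theta,\qquad
 W_n(s)=\int_0^{\pi/2}\sin^{s-1}\theta\,\cos^n\theta\,d\theta .
\]

\begin{proposition}[real and monotone zeros]\label{prop:zeros}
For even $n\ge2$,
\[
 I_n(s)=W_n(s)\prod_{j=1}^{n/2}\Bigl(1-\frac s{e_{n,j}}\Bigr),
\]
where $e_{n,1}\ge\alpha$, $e_{n,j+1}>e_{n,j}+2$, and
$e_{n,n/2}=(n-1)\alpha$. Each $e_{n,j}$ is a smooth function of $\alpha>1$
with positive derivative, and $e_{n+2,1}>e_{n,1}$.
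\end{proposition}

\begin{proof}
We derive a recurrence in $n$ and follow the zeros through one step of it.

\emph{The recurrence.} Conditioning on $S_n$ gives
$\phi_{n+1}=\cos\theta\,\phi_n+(a/n)\sin\theta\,\phi_n'$. For odd $n$ put
$\widetilde I_n(s)=\int_0^{\pi/2}\sin^{s-1}\theta\cos\theta\,\phi_n\,d\theta$.
For such $n$ we have $\phi_n(\pi/2)=0$, so integration by parts gives
$I_{n+1}(s)=(1-as/n)\widetilde I_n(s)$. In particular $I_2=(1-as)W_2$,
which is the claim for $n=2$. For even $n$ we integrate by parts in
$\widetilde I_{n+1}$, using
$(\sin^s\theta\cos\theta)'=s\sin^{s-1}\theta-(s+1)\sin^{s+1}\theta$.
Together the two steps give, for even $n$,
\begin{equation}\label{eq:I-rec}
 I_{n+2}(s)=\Bigl(1-\frac{as}{n+1}\Bigr)
 \Bigl\{\Bigl(1-\frac{as}n\Bigr)I_n(s)
       -\Bigl(1-\frac{a(s+1)}n\Bigr)I_n(s+2)\Bigr\}.
\end{equation}
The ratios $W_n(s+2)/W_n(s)$ and $W_{n+2}(s)/W_n(s)$ equal $s/(s+n+1)$ and
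$(n+1)/(s+n+1)$. So $E_n=I_n/W_n$ satisfies
\begin{gather*}
 E_{n+2}(s)=\Bigl(1-\frac s{(n+1)\alpha}\Bigr)\frac{T(s)}{n(n+1)\alpha},\\
 T(s)=(s+n+1)(n\alpha-s)E_n(s)-s(n\alpha-1-s)E_n(s+2).
\end{gather*}
Assume the claim for $n=2m$, and write $e_j=e_{n,j}$. The coefficients of
$s^{m+2}$ and $s^{m+1}$ in $T$ cancel, the second because $2m=n$. Thus
$\deg T\le m$, and $T(0)=n(n+1)\alpha$.

\emph{The new zeros.} Consider the $m$ nonempty intervals
$(e_j,e_{j+1}-2)$ for $j<m$, and $(e_m,n\alpha-1)$. On each of them the
equation $T(s)=0$ reads $\Lambda(s)=1$, where
\[
 \Lambda(s)=\frac{s(n\alpha-1-s)}{(s+n+1)(n\alpha-s)}
            \prod_{i=1}^m\frac{s+2-e_i}{s-e_i}.
\]
Every fraction here is positive. The function $\Lambda$ tends to $+\infty$
at the left end of each interval and to $0$ at the right end. So $T$ has a
zero in each interval. By the degree bound these are all its zeros, they
are simple, and $\partial_s\Lambda<0$ at each of them. They are more than
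$2$ apart, and the first exceeds $e_1$. The additional zero $(n+1)\alpha$
of $E_{n+2}$ is more than $2$ beyond $n\alpha-1$.

\emph{Their motion.} On the same intervals,
\[
 \partial_\alpha\log\Lambda=\frac n{(n\alpha-1-s)(n\alpha-s)}
 +\sum_{i=1}^m\frac{2\,\partial_\alpha e_i}{(s-e_i)(s+2-e_i)}>0 .
\]
By the implicit function theorem, each zero of $T$ is smooth in $\alpha$
with positive derivative.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:finite} at a fixed length]
Since $2\sin^2\theta=1-\cos2\theta$, we have
\begin{equation}\label{eq:I3}
 I_N(3)=-\tfrac\pi8D_N(N/2).
\end{equation}
All zeros after the first exceed $3$, so $D_N(N/2)$ has the sign of
$3-e_{N,1}$. The spacing of the zeros gives
$\alpha\le e_{N,1}\le(N-1)\alpha-(N-2)$. Hence $e_{N,1}$ increases strictly
from $1$ to $\infty$ as $\alpha$ runs through $(1,\infty)$, and it equals
$3$ exactly once. This defines $a_N$, and $e_{N+2,1}>e_{N,1}$ gives
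$a_{N+2}>a_N$.

For $a>a_N$ the law has a strict dip at its center. For $a<a_N$ the first
difference to the right of the center is negative.
By~\cite[Proposition~2.6]{pem}, on the right half no negative first
difference is followed by a positive one. So the law is unimodal, and by
continuity this persists at $a=a_N$. We find the limit of $a_N$ in
Section~\ref{sec:limits}.
\end{proof}

\subsection{First differences for two biases at once}\label{sec:two-biases}

Now let $p\in(0,1)$ be arbitrary. Write $P_t^q$ for the count law with
initial bias $q$, and $d_t^q(k)=P_t^q(k+1)-P_t^q(k)$ for $0\le k<t$. Thus
$d_t^q=qd_t^1+(1-q)d_t^0$. A \emph{rise} of a sequence or a function is a
pair of points $i<j$ with a negative value at $i$ and a positive value
at~$j$.

\begin{proposition}[no two successive rises]\label{prop:two-biases}
Let $0<a,p<1$ and $N\ge1$.
\begin{enumerate}[(a)]
\item There is no $k$ with $d_N^1(k)<0<d_N^0(k)$.
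\item If $q\le q'$, there are no $k_1<k_2<k_3<k_4$ such that $(k_1,k_2)$ is
a rise of $d_N^q$ and $(k_3,k_4)$ is a rise of $d_N^{q'}$.
\item Neither $d_N^0$ nor $d_N^1$ has a rise.
\end{enumerate}
\end{proposition}

\begin{proof}
The transition matrices of $A_t$ are nonnegative and bidiagonal, so their
$2\times2$ minors are nonnegative. The Cauchy--Binet formula gives
$P_t^0(k)P_t^1(k+1)\ge P_t^0(k+1)P_t^1(k)$ for all $t$ and $k$. This proves
(a) at every time.

For (b) and (c), put $l_t^q=d_t^q(0)$ and $u_t^q=d_t^q(t-1)$.
Following~\cite{pem}, form the augmented rows
\[
 Z_t^q=\bigl(l_N^q,\dots,l_{t+1}^q,\ d_t^q(0),\dots,d_t^q(t-1),\
             u_{t+1}^q,\dots,u_N^q\bigr),\qquad1\le t\le N .
\]
We show that a forbidden pattern in $Z_N$ would already be present in
$Z_1$, and then exclude it there.

\emph{One step back.} By~\eqref{eq:diff} with $j=1$, entry $i$ of
$Z_{t+1}^q$ is a combination of entries $i$ and $i+1$ of $Z_t^q$. The
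coefficients are nonnegative and do not depend on $q$. So every nonzero
entry has a parent of the same sign, and the parents of different entries
are in the same weak order. The two parents of a rise are distinct and form
a rise. In (b), the parents of the second and third entries are also
distinct. Otherwise one position would have $Z_t^q>0>Z_t^{q'}$, hence
$Z_t^0>0>Z_t^1$, contrary to (a). Thus both patterns pass from $Z_{t+1}$ to
$Z_t$.

\emph{The first row.} The forward equation gives
$l_{t+1}^q=(1-r_t(1))l_t^q+r_t(-1)P_t^q(0)$, where $1-r_t(1)>0$. Since
$P_t^1(0)=0$, we have $l_t^1>0$. The ratio $l_t^0/l_t^1$ starts at $-1$,
and its increments have the sign of $r_t(-1)=\delta p-a/t$. So it first
decreases and then increases, where either stretch may be empty and
monotonicity is weak. Exchanging the two signs of the steps shows that
$u_t^0<0$ and that $u_t^1/u_t^0$ behaves in the same way.

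Let $\vartheta_i\in(-\pi,\pi/2)$ be the polar angle of the vector
$(Z_1^1(i),Z_1^0(i))$. By the preceding paragraph, as $i$ grows
$\vartheta_i$ decreases, then increases, and then decreases. The increasing
stretch passes through $-\pi/4$ at the middle entry and stays in
$(-\pi/2,0)$. The entry $Z_1^q(i)$ has the sign of $\vartheta_i-c_q$, where
$c_q=-\arctan(q/(1-q))$ decreases from $c_0=0$ to $c_1=-\pi/2$. The pattern
in (b) would give
$\vartheta_{k_1}<\vartheta_{k_2}>\vartheta_{k_3}<\vartheta_{k_4}$, which is
impossible. A rise in (c) would need an upward crossing of $0$ or of
$-\pi/2$, which is impossible too.
\end{proof}

\section{The phase diagram of the limit}\label{sec:limit}

Let $1/2<a<1$. Except in Section~\ref{sec:df}, we take $p=1/2$. Below, $U$
is uniform on $(0,1)$ and independent of everything else. We use the
following results of~\cite{pem}.

\begin{enumerate}[(F1)]
\item (Theorems~3.1, 3.2, and~3.5, and Lemma~B.2.) For $a\le a_*$ we have
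$g_a'\le0$ on $(0,\infty)$. For $a>a_*$ there is $\kappa_a>0$ with $g_a'>0$
on $(0,\kappa_a)$ and $g_a'<0$ on $(\kappa_a,\infty)$. The number $g_a''(0)$
has the sign of $a-a_*$, and $B_*,C_*>0$.

\item (Lemma~D.1 and its proof.) The functions $\partial_x^kh_a$ and
$\partial_a\partial_x^kh_a$ are jointly continuous. Locally uniformly in
$a$, the function $\partial_a\hat h_a$ decays faster than every power, and
$\E|S_n/n^a-\cL_a|^2\to0$ for the start $X_1=1$.

\item (Proposition~2.6, Lemma~A.3 and its proof, and Lemma~A.4.) For
$x\ge0$ we have $h_a(-x)\le h_a(x)$ and $h_a'(-x)>0$. Let $f_a^{+\pm}$ be
the density of $U^a\cL_a^{(1)}\pm(1-U)^a\cL_a^{(2)}$, with two independent
copies of $\cL_a$. Then
\begin{equation}\label{eq:split}
 h_a=\tfrac{1+a}2f_a^{++}+\tfrac{1-a}2f_a^{+-}.
\end{equation}
Both densities are smooth. The first is nondecreasing on $(-\infty,0]$. The
second is even and log-concave, with positive derivative on $(-\infty,0)$.

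\item (Proposition~3.4, and Theorem~3.5 and its proof.) Let $a>a_*$. On
$t>0$, the ratio $\varrho_a(t)=h_a'(t)/h_a'(-t)$ exceeds $1$ exactly on
$(0,\kappa_a)$. There it increases up to a point $t_a$ and then decreases,
and $b_a=1/(1+\varrho_a(t_a))$. For $q=1-b_a$ we have $g_{a,q}'\ge0$ on
$(-\infty,0]$ and $g_{a,q}'(-t_a)=g_{a,q}''(-t_a)=0$. Moreover
\begin{equation}\label{eq:envelope}
 b_a'=\frac{(\partial_ag_{a,q}')(-t_a)}{h_a'(t_a)+h_a'(-t_a)},
\end{equation}
where $\partial_a$ is taken with the bias and the point held fixed.
\end{enumerate}

All moments of $\cL_a$ are finite, so all derivatives of $\hat h_a$ are
bounded. By Lemma~\ref{lem:fourier} and interpolation between derivatives,
they decay faster than every power. Hence $g_{a,q}$ is a Schwartz function.
For the fair start, \eqref{eq:fourier} and (F2) give, for $s>1$,
\begin{equation}\label{eq:mellin-limit}
 n^{as}I_n(s)\longrightarrow
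 \mathcal F_a(s):=\int_0^\infty t^{s-1}\hat g_a(t)\,dt
\end{equation}
along even $n$, locally uniformly in $a$. This is dominated convergence
after the substitution $\theta=t/n^a$.

\subsection{The memory equation}\label{sec:memory}

Let $f$ be a density. Take independent variables $\cL$ and $\cL'$ with
densities $f$ and $g_a$. For $0<v<1$, write $f^{[v]}$ for the density of
$(1-v)^a\cL+v^a\cL'$. Let $\gamma$ be Euler's constant.

\begin{proposition}[the memory equation]\label{prop:memory}
Let $g=g_{a,q}$. For every $x$,
\begin{equation}\label{eq:memory}
 -a\,\partial_ag(x)=\int_0^1\bigl\{g^{[v]}(x)-g(x)-av\,(xg)'(x)\bigr\}
 \frac{dv}{v^2}-a(1-\gamma)(xg)'(x).
\end{equation}
The identity may be differentiated in $x$ under the integral, and all the
resulting integrals converge absolutely.
\end{proposition}

The proof is in Appendix~\ref{app:memory}.

\subsection{Monotonicity of the bias boundary}\label{sec:monotone}

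We first find the property of the noise $\cL'$ that replaces unimodality.
Let $k(x)=\int_0^1u^{-a}g_a(xu^{-a})\,du$ be the density of $U^a\cL'$. It
is bounded. For $x>0$ put
\[
 \Pi(x)=-\int_x^\infty y^{1-\alpha}g_a'(y)\,dy,\qquad \mu(x)=-k'(x).
\]
The substitution $y=xu^{-a}$ gives
$k(x)=\alpha x^{\alpha-1}\int_x^\infty y^{-\alpha}g_a(y)\,dy$. Differentiating
this formula and the definition of $k$, we get
\begin{equation}\label{eq:k}
 g_a(x)=(1-a)k(x)+ax\mu(x),\qquad \mu(x)=\alpha x^{\alpha-2}\Pi(x).
\end{equation}

\begin{lemma}[the thinned noise is unimodal]\label{lem:noise}
We have $\Pi\ge0$ and $\mu\ge0$ on $(0,\infty)$.
\end{lemma}

\begin{proof}
By (F1), $\Pi$ first increases, possibly on an empty interval, and then
decreases to zero. So it suffices to show that $\Pi(0+)\ge0$. Insert
$-g_a'(y)=\pi^{-1}\int_0^\infty t\sin(ty)\hat g_a(t)\,dt$ in the definition
of $\Pi$. The integrals $\int_0^Yy^{1-\alpha}\sin(ty)\,dy$ are bounded by
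$Ct^{\alpha-2}$, and they tend to
$\Gamma(2-\alpha)\sin(\pi\alpha/2)t^{\alpha-2}$ as $Y\to\infty$. Hence
\[
 \Pi(0+)=\pi^{-1}\Gamma(2-\alpha)\sin(\pi\alpha/2)\,\mathcal F_a(\alpha).
\]
Proposition~\ref{prop:zeros} gives $I_n(\alpha)\ge0$, because no zero lies
below $\alpha$. So $\mathcal F_a(\alpha)\ge0$ by~\eqref{eq:mellin-limit}.
\end{proof}

The next lemma is the main step.

\begin{lemma}[one fair step]\label{lem:cone}
Let $f$ be a Schwartz density with $f'(-y)\ge0$ and $f(-y)\le f(y)$ for
all $y\ge0$. Then for every integer $n\ge2$ and every $\xi>0$,
\[
 \int_0^1(1-v)^{n-1}(f^{[v]})'(-\xi)\,dv\ge0 .
\]
\end{lemma}

\begin{proof}
We split $f$ into an even unimodal part and a part on the positive
half-line, and treat them separately. Put $f_0(y)=f(-|y|)$ and $f_1=f-f_0$.
Then $f_1\ge0$, and $f_1$ vanishes on $(-\infty,0]$. For $y>0$ write
\[
 u=1-v,\qquad \eta_\pm=\eta_\pm(v)=(\xi\pm yu^a)v^{-a}.
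\]
We have $f^{[v]}(x)=\int f(y)v^{-a}g_a((x-u^ay)v^{-a})\,dy$. Differentiate
in $x$, and integrate by parts in $y$ in the term with $f_0$. Since $g_a$
is even,
\[
 (f^{[v]})'(-\xi)=\int_0^\infty f_1(y)\,v^{-2a}\bigl(-g_a'(\eta_+)\bigr)dy
 +\int_0^\infty f'(-y)\,(uv)^{-a}\bigl(g_a(\eta_-)-g_a(\eta_+)\bigr)dy .
\]
Both integrands are absolutely integrable in $(v,y)$. For the first, use
$|g_a'(\eta_+)|\le C\eta_+^{-2}\le C\xi^{-2}v^{2a}$. For the second, use
$a<1$. It therefore suffices to prove, for each $y>0$, that
\begin{align}
 \int_0^1u^{n-1}v^{-2a}\bigl(-g_a'(\eta_+)\bigr)\,dv&\ge0,\label{eq:K1}\\
 \int_0^1u^{n-1-a}v^{-a}\bigl(g_a(\eta_-)-g_a(\eta_+)\bigr)\,dv&\ge0.
 \label{eq:K2}
\end{align}

\emph{The positive part.} We have $\eta_+'=-av^{-a-1}(\xi+yu^{a-1})$. So the
integrand in~\eqref{eq:K1} equals
\[
 w(v)\,\frac d{dv}\Pi(\eta_+),\qquad
 w(v)=\frac{u^{n-1}(\xi+yu^a)^{\alpha-1}}{a(\xi+yu^{a-1})}.
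\]
As $v$ increases, the numerator of $w$ decreases and its denominator
increases. Also $w(1-)=0$, and $\Pi(\eta_+)\to0$ as $v\downarrow0$.
Integration by parts turns the integral into $-\int_0^1w'\,\Pi(\eta_+)\,dv$,
which is nonnegative by Lemma~\ref{lem:noise}.

\emph{The even part.} Define
\[
 V(v)=\int_{|\eta_-|}^{\eta_+}\lambda(v,c)\mu(c)\,dc,\qquad
 \lambda(v,c)=\frac c{cv^{a-1}+yu^{a-1}} .
\]
Since $0\le\lambda\le v^{1-a}$ and $\mu\ge0$, we have
$0\le V\le v^{1-a}k(0)$. The function $V$ is continuous, and it is $C^1$
away from the zero of $\eta_-$, of which there is at most one. The term
$yu^{a-1}$ increases with $v$, so
\[
 \partial_v\lambda\le\frac{(1-a)c^2v^{a-2}}{(cv^{a-1})^2}=(1-a)v^{-a}.
\]
Next, $\eta_\pm'=-av^{-a}(\eta_\pm v^{a-1}\pm yu^{a-1})$, which gives
\[
 \lambda(v,\eta_+)\,\eta_+'=-av^{-a}\eta_+,\qquad
 \lambda(v,|\eta_-|)\,|\eta_-'|\le av^{-a}|\eta_-| .
\]
Differentiating $V$ and using these three relations and $\mu\ge0$, we obtain
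\begin{align*}
 V'&\le v^{-a}\bigl\{(1-a)\bigl(k(|\eta_-|)-k(\eta_+)\bigr)
       +a|\eta_-|\mu(|\eta_-|)-a\eta_+\mu(\eta_+)\bigr\}\\
   &=v^{-a}\bigl(g_a(\eta_-)-g_a(\eta_+)\bigr),
\end{align*}
where the last step is~\eqref{eq:k}. Multiply by $u^{n-1-a}$ and integrate
by parts. The boundary terms vanish, because $V(0+)=0$, $V$ is bounded, and
$n-1-a>0$. So the integral in~\eqref{eq:K2} is at least
$(n-1-a)\int_0^1u^{n-2-a}V\,dv\ge0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Fix $a>a_*$, and put $q=1-b_a$, $g=g_{a,q}$, and $x=-t_a$. By (F4),
$g'(x)=g''(x)=0$, so $(xg)''=2g'+xg''$ also vanishes at $x$.
Differentiate~\eqref{eq:memory} and expand
$v^{-2}=\sum_{n\ge1}n(1-v)^{n-1}$. By absolute convergence,
\[
 -a\,\partial_ag'(x)=\int_0^1(g^{[v]})'(x)\frac{dv}{v^2}
 =\sum_{n\ge1}n\int_0^1(1-v)^{n-1}(g^{[v]})'(x)\,dv .
\]
By (F3) and (F4), Lemma~\ref{lem:cone} applies to $g$. So the terms with
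$n\ge2$ are nonnegative.

For $n=1$ put $F(y)=qf_a^{++}(y)+(1-q)f_a^{++}(-y)$. Conditioning on the
two random signs gives $\int_0^1g^{[v]}dv=(F+f_a^{+-})/2$.
Also~\eqref{eq:split} gives $g=\frac{1+a}2F+\frac{1-a}2f_a^{+-}$.
Eliminating $F$, we find
\[
 \int_0^1g^{[v]}\,dv=\frac{g+af_a^{+-}}{1+a}.
\]
The first term of the sum is therefore $a(f_a^{+-})'(x)/(1+a)$.
By~\eqref{eq:envelope} and (F3),
\[
 -b_a'\ge\frac{(f_a^{+-})'(-t_a)}{(1+a)\{h_a'(t_a)+h_a'(-t_a)\}}>0 .
\]
As $b_a$ is continuous, with $b_{a_*}=1/2$ and limit zero at one, we may
define $a_*(q)$ as the unique $a\in[a_*,1)$ with $b_a=\min\{q,1-q\}$. The
remaining claims follow.
\end{proof}

\subsection{The boundary near one}\label{sec:near-one}

The Landau density is the density of a totally skewed stable law of index
one. It is positive, smooth, and unimodal~\cite{yamazato}, and
\begin{equation}\label{eq:landau}
 \ell(\lambda)=\frac1\pi\int_0^\infty u^{-u}e^{-\lambda u}\sin(\pi u)\,du .
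\end{equation}
Hence $\ell(\lambda)\sim\lambda^{-2}$ and $\ell'(\lambda)\sim-2\lambda^{-3}$
as $\lambda\to\infty$. The function $\beta=-\ell'/\ell$ is thus nonpositive
on a left half-line and tends to zero from above at $+\infty$. In
particular its maximum $\beta_*$ is positive and attained.

\begin{lemma}[the two windows]\label{lem:window}
There are numbers $x_a\to1$ such that the functions
\[
 H_a(\lambda)=\delta\,h_a(x_a-\delta\lambda),\qquad
 G_a(\lambda)=\delta^{-1}h_a(-x_a+\delta\lambda)
\]
behave as follows on every compact interval, as $a\uparrow1$. We have
$H_a'\to\ell'$ uniformly, $G_a'\to\ell/4$ in $L^1$, and
$G_a'\ge\ell/4-o(1)$ uniformly.
\end{lemma}

The proof is in Appendix~\ref{app:window}.

\begin{proof}[Proof of Theorem~\ref{thm:rate}]
By definition, $\delta^2\varrho_a(x_a-\delta\lambda)=-H_a'(\lambda)/G_a'(\lambda)$.
Choose $\lambda_1<\lambda_0<\lambda_2$ with $\beta(\lambda_0)=\beta_*$ and
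with $\beta(\lambda_1),\beta(\lambda_2)\in(0,\beta_*)$. By the convergence
in $L^1$, there are points $\lambda_{i,a}\to\lambda_i$ with
$G_a'(\lambda_{i,a})\to\ell(\lambda_i)/4$. So
\[
 \delta^2\varrho_a(x_a-\delta\lambda_{i,a})\longrightarrow4\beta(\lambda_i),
 \qquad i=0,1,2 .
\]
For $a$ near one, $\varrho_a>1$ at all three points, and the middle value is
the largest. By (F4), $t_a$ lies between the two outer points. On this
bounded range of $\lambda$, Lemma~\ref{lem:window} gives
$-H_a'/G_a'\le4\beta_*+o(1)$ uniformly. The middle point gives the matching
lower bound for the maximum. Hence $\delta^2\varrho_a(t_a)\to4\beta_*$, and
$b_a=1/(1+\varrho_a(t_a))\sim\delta^2/(4\beta_*)$.
\end{proof}

\subsection{The limit of the finite thresholds}\label{sec:limits}

\begin{proof}[End of the proof of Theorem~\ref{thm:finite}]
Fourier inversion gives $\mathcal F_a(3)=-\pi g_a''(0)$ and
$\mathcal F_a(5)=\pi g_a^{(4)}(0)$. Fix $a\in(1/2,1)$ with $a\ne a_*$.
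By~\eqref{eq:I3}, \eqref{eq:mellin-limit}, and (F1), $D_N(N/2)$ has the sign
of $a-a_*$ for large even $N$. It also has the sign of $a-a_N$. Hence
$a_N\to a_*$.

Now take $N$ large and $a=a_N$, so that $I_N(3)=0$.
Iterating~\eqref{eq:I-rec} at $s=3$ gives, for even $m>N$,
\[
 I_m(3)=-\sum_{\substack{N\le n<m\\ n\text{ even}}}
 \Bigl(1-\frac{4a}n\Bigr)I_n(5)\prod_{i=n+1}^{m-1}\Bigl(1-\frac{3a}i\Bigr).
\]
The product is $(1+O(1/n))(n/m)^{3a}$, uniformly in $m>n$. By the
uniformity in~\eqref{eq:mellin-limit}, $I_n(5)=-(\pi B_*+o(1))n^{-5a}$ as
$N\to\infty$, uniformly in $n\ge N$. Multiplying by $m^{3a}$ and letting
$m\to\infty$ gives
\[
 g_{a_N}''(0)=-(B_*+o(1))\sum_{\substack{n\ge N\\ n\text{ even}}}n^{-2a_N}
 =-\frac{B_*+o(1)}{2(2a_*-1)}N^{1-2a_N}.
\]
The left side is $(C_*+o(1))(a_N-a_*)$. In particular
$(a_*-a_N)\log N\to0$, so we may replace $a_N$ by $a_*$ in the exponent.
\end{proof}

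\subsection{The Drezner--Farnum model}\label{sec:df}

\begin{proof}[Proof of Theorem~\ref{thm:df}]
Write $f_q=qf_1+(1-q)f_0$ for the limit density. By
Lemma~\ref{lem:fourier} it is analytic and tends to zero at $\pm\infty$. By
the same lemma, a strict sign of $f_q'$ at a fixed point is shared by
$d_N^q$ at nearby lattice points when $N$ is large. So the three statements
of Proposition~\ref{prop:two-biases} hold with $f_q'$ in place of $d_N^q$.

Statement (b) with $q=q'$ shows that $f_q'$ changes from negative to
positive at most once. Since the zeros of $f_q'$ are isolated, $f_q$ has two
local maxima if $f_q'$ has a rise, and one otherwise. The set of $q$ with a
rise is relatively open in $[0,1]$, and by (c) it contains neither $0$ nor
$1$.

It remains to show that this set is convex. Let $q<q''<q'$. Suppose that
$(x_1,x_2)$ is a rise of $f_q'$, that $(x_3,x_4)$ is a rise of $f_{q'}'$,
and that $f_{q''}'$ has no rise. If $f_{q''}'(x_2)\le0$, then the affine
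dependence on the bias gives $f_1'(x_2)<0<f_0'(x_2)$, contrary to (a). So
$f_{q''}'(x_2)>0$, and in the same way $f_{q''}'(x_3)<0$. As $f_{q''}'$ has
no rise, this forces $x_2<x_3$, contrary to (b).
\end{proof}

\section{Numerical values}\label{sec:numerics}

No proof above or below depends on a numerical computation. The values
$a_*\approx0.66881$ and $\sqrt{6C_*/B_*}\approx7.2241$
from~\cite[Remark~4.1]{pem} turn Theorem~\ref{thm:finite} into the
asymptotic approximation $a_*-a_N\approx0.17\,N^{-0.338}$. A rough
quadrature of~\eqref{eq:landau} gives $\beta_*\approx0.35$ and
$1/(4\beta_*)\approx0.72$. We have not certified these last two values.

\section{Open problems}\label{sec:open}

\paragraph{A biased start at finite length.}
For fixed $N$ and $q\ne1/2$, do the memories for which $S_N$ is bimodal
form an interval? Our proof of Theorem~\ref{thm:main} uses the
self-similarity of the limit, and our proof of Theorem~\ref{thm:finite}
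uses the symmetry of the fair start.

\paragraph{The asymmetric threshold.}
For $p\ne1/2$, is the interval of Theorem~\ref{thm:df} nonempty exactly
above one memory threshold? Lemma~\ref{lem:cone} relies on reflection and
does not apply.

\appendix
\section{Proof of the memory equation}\label{app:memory}

We first differentiate the normalized moments in $a$, and then pass to
densities. By~\cite[Theorem~1.4]{glr} and~\cite[Section~3]{glrs}, we have
$\E\cL_a^j=j!\,m_j/\Gamma(1+aj)$, where $m_0=m_1=1$, each $m_j$ is a
rational function of $a$, and $0<m_j\le C_a^j$. The series
$M(z)=\sum_jm_jz^j$ satisfies
\begin{equation}\label{eq:ode}
 M(z)+azM'(z)=M(z)\Bigl\{\frac{1+a}2M(z)+\frac{1-a}2M(-z)\Bigr\}.
\end{equation}

\begin{lemma}[the derivative of the moments]\label{lem:moments}
For every $j\ge0$,
\begin{equation}\label{eq:moments}
 -\partial_am_j=j\sum_{\substack{2\le i\le j\\ i\text{ even}}}
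 \frac{m_im_{j-i}}{ai(ai-1)} .
\end{equation}
\end{lemma}

\begin{proof}
We work with formal series and put $\cD=z\,d/dz$. Write
$M(\pm z)=Re^{\pm\theta}$, where $R=1+O(z^2)$ is even and $\theta=z+O(z^3)$
is odd. Divide~\eqref{eq:ode} by $M$ and separate the odd and even parts:
\begin{equation}\label{eq:parts}
 \cD\theta=R\sinh\theta,\qquad a\cD\log R=R\cosh\theta-1 .
\end{equation}
By the first equation, the right side of the second is
$\cD\log(\sinh\theta/z)$. Thus
\begin{equation}\label{eq:closed}
 R=(\sinh\theta/z)^{\alpha},\qquad
 \log\cD\theta=(1+\alpha)\log\sinh\theta-\alpha\log z .
\end{equation}
This is the closed form of~\cite[Proposition~3.2]{glrs}.

Put $J=-\partial_a\theta/\cD\theta$, an even series with $J(0)=0$. The
derivation $\partial_a+J\cD$ annihilates $\theta$, and it maps $\cD\theta$
to $-\cD J\,\cD\theta$. Applying it to the second equation
in~\eqref{eq:closed} gives
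\[
 -\cD J=-\alpha^2\log(\sinh\theta/z)-\alpha J,
 \qquad\text{that is,}\qquad (a\cD-1)J=\log R .
\]
By~\eqref{eq:parts}, $a\cD(a\cD-1)J$ is the even part of $M-1$. Hence
\[
 J=\sum_{i\ge2,\ i\text{ even}}\frac{m_iz^i}{ai(ai-1)} .
\]
Finally put $K=\theta+\log(\sinh\theta/z)$. Then $\cD K=M-1$ and
$(\partial_a+J\cD)K=-J$, so $-\partial_aK=JM$. Applying $\cD$ gives
$-\partial_aM=\cD(JM)$, which is~\eqref{eq:moments}.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:memory}]
The Fourier transform of~\eqref{eq:memory} is
\begin{equation}\label{eq:memory-hat}
 -a\,\partial_a\hat g(t)=\int_0^1\bigl\{\hat g((1-v)^at)\,\hat g_a(v^at)
 -\hat g(t)+avt\,\hat g'(t)\bigr\}\frac{dv}{v^2}+a(1-\gamma)\,t\hat g'(t).
\end{equation}
Since $\hat g_a$ is even, linearity and reflection reduce this identity to
the case $q=1$, where $\hat g(t)=\sum_jm_j(it)^j/\Gamma(1+aj)$.
By~\eqref{eq:moments}, $m_j$ is nonincreasing in $a$. So $m_j$, and then
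$\partial_am_j$, grow at most geometrically in $j$, locally uniformly in
$a$. The series may thus be differentiated term by term in $a$. The
expression in braces is $O(v^{2a})$ as $v\downarrow0$, locally uniformly in
complex $t$, and $2a>1$. Hence both sides are entire, and we may compare
Taylor coefficients under the integral.

Let $\psi=\Gamma'/\Gamma$. After multiplication by $\Gamma(1+aj)$, the
coefficient of $(it)^j$ on the left is $aj\psi(1+aj)m_j-a\partial_am_j$. On
the right, expand $\hat g_a(v^at)$, which has only even powers. Its constant
term and the remaining terms of~\eqref{eq:memory-hat} contribute
$aj\psi(1+aj)m_j$, because
\[
 \int_0^1\bigl\{(1-v)^\nu-1+\nu v\bigr\}\frac{dv}{v^2}
 =\nu\psi(1+\nu)-(1-\gamma)\nu\qquad(\nu\ge0).
\]
The power of even order $i\ge2$ contributes
\[
 \frac{\Gamma(1+aj)\,m_im_{j-i}}{\Gamma(1+ai)\Gamma(1+a(j-i))}
 \int_0^1v^{ai-2}(1-v)^{a(j-i)}\,dv=aj\,\frac{m_im_{j-i}}{ai(ai-1)} .
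\]
So~\eqref{eq:memory-hat} follows from~\eqref{eq:moments}.

For real $t$ and every $m$, the expression in braces is bounded by
$C_mv^{2a}(1+|t|)^{-m}$. For $v\le1/2$ this follows from Taylor's formula,
the Schwartz bounds on $\hat g$, and $|\hat g_a(v^at)-1|\le Cv^{2a}t^2$. For
$v\ge1/2$ it follows from the decay of $\hat g_a$, $\hat g$, and $\hat g'$.
With (F2), this justifies Fourier inversion and differentiation in $x$
under the integral.
\end{proof}

\section{The two Landau windows}\label{app:window}

\begin{proof}[Proof of Lemma~\ref{lem:window}]
We find the limits of three Laplace transforms, deduce vague convergence of
the rescaled densities, and then pass to derivatives. Besides $H_a$ and
$G_a$ we use
\[
 F_a(\lambda)=\tfrac12f_a^{+-}(-x_a+\delta\lambda).
\]

\emph{The closed form.} For $t>0$ put $\Psi_\pm(t)=\E\exp(\pm t^a\cL_a)$
and $\Psi_0(t)=\int e^{t^ax}f_a^{+-}(x)\,dx$. By (F3), $t\Psi_0(t)$ is the
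convolution of $\Psi_+$ and $\Psi_-$ on $(0,\infty)$.
By~\cite[Proposition~3.2 and Lemma~3.3]{glrs}, the series $M$ has radius of
convergence $\omega^{-a}$, where
\[
 \omega=\pi^{-1/2}\,\Gamma\Bigl(\frac{1+\alpha}2\Bigr)
        \Gamma\Bigl(1-\frac\alpha2\Bigr)\longrightarrow1\qquad(a\uparrow1).
\]
Moreover~\eqref{eq:closed} holds for $0<z<\omega^{-a}$, and $\theta\to\infty$
at the right end. For $\zeta>\omega$, termwise integration gives
\[
 Y_\pm(\zeta):=\int_0^\infty e^{-\zeta t}\Psi_\pm(t)\,dt
 =\zeta^{-1}M(\pm\zeta^{-a}).
\]
With $z=\zeta^{-a}$ and $w=\coth\theta$, the closed form becomes
\[
 Y_\pm=\frac{(w^2-1)^{-(\alpha-1)/2}}{w\mp1},\qquad
 \zeta-\omega=\alpha\int_1^w(y^2-1)^{(\alpha-1)/2}\,dy .
\]
Also~\eqref{eq:ode} gives $-Y_-'=Y_-(\frac{1+a}2Y_-+\frac\delta2Y_+)$.

Fix $\sigma>0$, take $\zeta=\omega+\delta\sigma$, and let $a\uparrow1$.
Since $\delta^{\alpha-1}\to1$, we get $w-1\sim\delta\sigma$ and
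$(w^2-1)^{(\alpha-1)/2}\to1$. Therefore
\[
 \delta Y_+\to\frac1\sigma,\qquad
 -Y_-'\to\frac14+\frac1{4\sigma},\qquad
 \delta Y_+Y_-\to\frac1{2\sigma}.
\]
Substitute $t=s/\delta$ in the three Laplace integrals. The extended
continuity theorem~\cite[Section~XIII.1]{feller} gives the following vague
limits of densities on $0<s<\infty$:
\begin{equation}\label{eq:vague}
 e^{-\omega s/\delta}\Psi_+(s/\delta)\to1,\qquad
 \frac{e^{-\omega s/\delta}}{\delta^2}\Psi_-(s/\delta)\to\frac1{4s},\qquad
 \frac{e^{-\omega s/\delta}}{\delta}\Psi_0(s/\delta)\to\frac1{2s}.
\end{equation}
The constant $1/4$ in the limit of $-Y_-'$ is an atom at $s=0$, and it plays
no part.

\emph{The rescaled densities.} Set $x_a=\omega\delta^{1-\alpha}$, so
$x_a\to1$. For $r>0$ put $s=\delta^{1-\alpha}r^\alpha$, so that
$(s/\delta)^a=r/\delta$. The integrals of $H_a$, $G_a$, and $F_a$ against
$e^{-r\lambda}d\lambda$ are then $e^{-rx_a/\delta}$ times
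\[
 \Psi_+(s/\delta),\qquad\delta^{-2}\Psi_-(s/\delta),\qquad
 (2\delta)^{-1}\Psi_0(s/\delta),
\]
respectively. Locally uniformly in $r>0$, we have $s\to r$, $ds/dr\to1$, and
\[
 \frac{\omega s-rx_a}\delta=x_a\frac{r^\alpha-r}\delta\longrightarrow r\log r .
\]
By~\eqref{eq:vague}, the three transforms converge to $r^r$, $r^r/(4r)$, and
$r^r/(4r)$ after integration over any compact interval of $r>0$. They are
convex in $r$, so they also converge pointwise. Put
$\Phi(\lambda)=\int_{-\infty}^\lambda\ell$, whose transform is $r^r/r$. Apply
the continuity theorem for moment generating functions to the measures
weighted by $e^{-\lambda}$. It shows that $H_a\to\ell$, $G_a\to\Phi/4$, and
$F_a\to\Phi/4$ vaguely.

\emph{Derivatives.} Lemma~\ref{lem:fourier} with $j=4$ gives
$|\hat h_a(t)|\le\min\{1,(C/(\delta|t|))^4\}$. Thus $H_a$, $H_a'$, and $H_a''$
are bounded uniformly in $a$. By the Arzel\`a--Ascoli theorem, $H_a'\to\ell'$
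locally uniformly.

On a fixed compact interval, $-x_a+\delta\lambda<0$ for $a$ near one. There
(F3) gives $G_a'\ge F_a'>0$. By monotonicity, $G_a$ and $F_a$ converge
pointwise to $\Phi/4$. The functions $\log F_a$ are concave and their limit
is smooth, so their derivatives converge locally uniformly. Hence
$F_a'\to\ell/4$ locally uniformly, which gives the lower bound for $G_a'$.
Finally $G_a'-F_a'$ is nonnegative, and its integral over any compact
interval tends to zero. This gives the convergence in $L^1$.
\end{proof}

\end{document}
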